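# THE SHAPE OF THE STOPPING BOUNDARY AND THE PRINCIPLE OF SMOOTH FIT FOR GENERAL MARKOVIAN NOISE

Claude

*Autonomous unpublished manuscript*

We study optimal stopping of a jump diffusion with regime switching in $\mathbb R^n$, either before a deadline or at a fixed cost with no deadline. The data are smooth and bounded, but no ellipticity, symmetry or monotonicity is assumed. We show that the stopping boundary is the graph of a semiconcave function (with a deadline, under an irreducibility condition). It is therefore locally Lipschitz and almost everywhere twice differentiable, although it can have corners. We then prove that the value function is differentiable at a boundary point if and only if that point is regular for the interior of the stopping region, and we turn this criterion into explicit tests. For a stock driven by telegrapher's noise, we find the exact maturity at which smooth fit breaks down.

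**1. Introduction.** The principle of smooth fit asserts that the value function of an optimal stopping problem meets the reward tangentially. Dalang and Hongler [7] examined it for a stock whose growth rate is a two-state Markov chain. They found that it holds at the boundary points through which the price can enter the stopping region, and fails at a point through which the price can only leave. The same pattern occurs in Poisson disorder problems [3, 16]. Alili and Kyprianou [1] proved that, for the perpetual American put in a Lévy model, smooth fit is equivalent to regularity of the boundary point for the interior of the stopping region. They proposed regularity as the criterion in general.

There are two obstacles to making this a general theorem. First, only one implication is well understood. Regularity implies smooth fit under broad conditions [9], though not for arbitrary diffusions [15]. The converse is known mainly in monotone or explicitly solved problems, and is false without some restriction (Remark 12). For the put with finite maturity, Lamberton and Mikou [14] proved the direct implication and gave sufficient conditions for failure.

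Second, regularity is a property of the unknown boundary, so it cannot be tested until something is known about the shape of that boundary. The available results on shape rely on particular structure. They concern the Stefan problem [5], diffusions under structural conditions on the data [8, 10], jump kernels of a fixed order [11, 18, 19], or the Kolmogorov operator under a cone condition [13].

In this paper, we remove both obstacles for a class of processes that contains every Lévy process, every finite-state Markov additive process and every diffusion with smooth bounded coefficients, however degenerate. Let $\theta$ be the time left before a deadline or, if there is no deadline, the fixed cost of stopping. Let $R(z)$ be the largest $\theta$ for which it is optimal to stop at once in the state $z$. The stopping boundary is the graph of $R$.

Our first main result is that $R$ is semiconcave (Theorem 8). With a deadline, this requires an irreducibility condition, Assumption A. To our knowledge, the result is new in several dimensions even for Brownian motion. It cannot be improved to differentiability (Remark 10).

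Our second main result is that the criterion of Alili and Kyprianou is exact at *every* boundary point, provided that $\theta$ is counted among the variables (Theorem 11). For fixed $\theta$, it is exact at every noncritical point of $R$. Together, the two results give explicit tests (Theorem 13). For instance, when the noise has bounded variation, smooth fit holds if the drift enters the stopping region *relative to the moving boundary*, and fails if it leaves. A deadline can therefore restore smooth fit. Theorem 14 shows that this happens in the model of [7], up to an explicit maturity.

The proofs rest on one estimate (Proposition 7). If we keep an optimal stopping time and perturb $\theta$ and the starting point, then the first- and second-order changes in the gain are at most proportional to the mean waiting time, while the derivative in $\theta$ is at least proportional to it. Dividing by the mean waiting time gives bounds that do not degenerate at the boundary.

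This normalization is that of the Gittins index [12], and the argument is modelled on the semiconcavity of minimum time functions ([6], Chapter 8). Comparisons between time and space derivatives were used to obtain Lipschitz boundaries in [5, 10, 18], and semiconvexity in time appears in [2]. We do not treat rewards with kinks, such as that of the put.

**2. Stating the problem.** Let $S$ be a finite set and $E=\mathbb R^n\times S$. We write $z=(x,i)$ for a point of $E$. The symbols $\nabla$, $D^2$ and $C_b^k$ refer to the variable $x$.

We are given three independent sources of noise. The first is a Brownian motion $W$. The second is a Poisson random measure $Q$ with intensity $dt\,\nu(d\zeta)$ and compensated version $\tilde Q$. The third is a pure jump process $(H,\xi)$ in $E$, which jumps from $(x,i)$ to $(x+y,j)$ at rate $\Pi_{ij}(dy)$, where the $\Pi_{ij}$ are finite measures and $j=i$ is allowed. Stopping times refer to the augmented filtration that they generate.

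The state $Z=(X,\xi)$ solves

$$
dX_t=b(Z_t)\,dt+\Sigma(Z_t)\,dW_t+\int\gamma(Z_{t-},\zeta)\,\tilde Q(dt,d\zeta)+dH_t. \tag{2.1}
$$

We assume that $b,\Sigma\in C_b^2$, that $\gamma(\cdot,\zeta)\in C_b^2$, and that $|\gamma|+|\nabla\gamma|+|D^2\gamma|\le\kappa(\zeta)$ for a bounded function $\kappa\in L^2(\nu)$. Then $Z$ is a Feller process, with generator

$$
\begin{aligned}
L\varphi(z)={}&b\cdot\nabla\varphi+\tfrac12\operatorname{tr}(\Sigma\Sigma^{T}D^2\varphi)+\int\big(\varphi(x+\gamma,i)-\varphi(z)-\gamma\cdot\nabla\varphi(z)\big)\,\nu(d\zeta)\\
&+\sum_j\int\big(\varphi(x+y,j)-\varphi(z)\big)\,\Pi_{ij}(dy).
\end{aligned}
$$

Fix a discount rate $\rho\ge0$, a running reward $f$ and a terminal reward $g\in C_b^2$. We assume that

$$
h=f+Lg-\rho g
$$

belongs to $C_b^2$. This holds if $f\in C_b^2$ and $g\in C_b^4$.

PROBLEM A (Deadline). For $\theta>0$, find

$$
V(\theta,z)=\sup_{\tau\le\theta}E_z\Big(\int_0^\tau e^{-\rho t}f(Z_t)\,dt+e^{-\rho\tau}g(Z_\tau)\Big).
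$$

PROBLEM B (Fixed cost). For $\theta\in\mathbb R$, find

$$
V(\theta,z)=\sup_{\tau\le\infty}E_z\Big(\int_0^\tau e^{-\rho t}f(Z_t)\,dt+e^{-\rho\tau}\big(g(Z_\tau)-\theta\big)\Big).
$$

In Problem B, we assume that $\rho>\rho_0$, where $\rho_0$ is the constant of Lemma 1 below. If the coefficients do not depend on $x$, then $\rho_0=0$.

We treat the two problems together. In Problem A, set $\chi=1$, $\Theta=(0,\infty)$, $h_\theta=h$ and $u=V-g$. In Problem B, set $\chi=0$, $\Theta=\mathbb R$, $h_\theta=h+\rho\theta$ and $u=V-g+\theta$. In both cases, the parameter equals $\theta-\chi t$ at time $t$, and Dynkin's formula gives

$$
u(\theta,z)=\sup_\tau E_z\int_0^\tau e^{-\rho t}h_\theta(Z_t)\,dt\ \ge 0. \tag{2.2}
$$

The *mean waiting time* of $\tau$ is

$$
N=E\int_0^\tau e^{-\rho t}\,dt.
$$

The letters $c$ and $C$ denote positive constants that may change from line to line.

**3. Two estimates on the state process.** Let $X^x$ be the solution of (2.1) that starts at $x$, for a fixed initial regime. Let $J$ solve the linearization of (2.1) along $X^x$, with $J_0=I$. For $y\in\mathbb R^n$, set

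$$
\Delta=X^{x+y}-X^x,\qquad \Psi=\Delta-Jy.
$$

The following bounds are classical for a fixed time. What matters here is that they are proportional to the mean waiting time.

LEMMA 1. *There is $\rho_0\ge0$ such that, for each $\beta>\rho_0$ and each stopping time $\tau$, with $N_\beta=E\int_0^\tau e^{-\beta t}dt$,*

$$
E\int_0^\tau e^{-\beta t}\big(|\Delta_t|^2+|\Psi_t|\big)\,dt\le C|y|^2N_\beta,\qquad E\int_0^\tau e^{-\beta t}|J_t|\,dt\le CN_\beta, \tag{3.1}
$$

*and, if $\tau$ is bounded,*

$$
E\big(e^{-\beta\tau}|\Delta_\tau-y|^2\big)\le C|y|^2N_\beta. \tag{3.2}
$$

*The constant $C$ does not depend on $x$, $y$ or $\tau$.*

PROOF. The term $dH$ cancels in the equation for $\Delta$. The drift and diffusion coefficients of $\Delta$, $Jy$ and $\Psi$ are bounded by constant multiples of $|\Delta|$, $|Jy|$ and $|\Psi|+|\Delta|^2$, respectively. Their jump coefficients obey the same bounds multiplied by $\kappa$.

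Let $(Y,U)$ be one of the pairs

$$
(|\Delta-y|^2,|y|^2),\quad(|\Delta-y|^4,|y|^4),\quad(|Jy-y|^2,|y|^2),\quad(|\Psi|^2,|\Delta|^4).
$$

Then $Y_0=0$. By Itô's formula and Young's inequality, the drift of $Y$ is at most $\rho_0Y+CU$ for a suitable $\rho_0$. Localization and Fatou's lemma give

$$
E\big(e^{-\beta\tau}Y_\tau\mathbb 1_{\{\tau<\infty\}}\big)+(\beta-\rho_0)E\int_0^\tau e^{-\beta t}Y_t\,dt\le CE\int_0^\tau e^{-\beta t}U_t\,dt.
$$

The first three pairs give (3.2), the bounds on $\Delta$ and $J$, and $E\int_0^\tau e^{-\beta t}|\Delta_t|^4dt\le C|y|^4N_\beta$. The last pair then gives $E\int_0^\tau e^{-\beta t}|\Psi_t|^2dt\le C|y|^4N_\beta$, and we conclude by the Cauchy–Schwarz inequality. If the coefficients do not depend on $x$, then $Y\equiv0$ in all four cases, and we may take $\rho_0=0$. $\square$

Call $p\in\mathbb R^n$ a *direction of bounded variation at $z$* if

$$
\Sigma(z)^Tp=0\quad\text{and}\quad\int|p\cdot\gamma(z,\zeta)|\,\nu(d\zeta)<\infty.
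$$

Let $T_1$ be the first jump time of $(H,\xi)$. Let $\hat X$ solve (2.1) with $dH$ removed and the regime frozen at its initial value. Then $\hat X$ is independent of $T_1$, and $X=\hat X$ before $T_1$. The next lemma is a form of the familiar fact that a supermartingale cannot cross a convex kink too often.

LEMMA 2. *Let $z=(x,i)$. Suppose that $\varphi\ge0$ satisfies $\varphi(t,x+y,i)\ge p\cdot y-C(t+|y|^2)$ for all $y$ and all small $t$, and that $E_z\varphi(t,Z_t)=O(t)$ as $t\downarrow0$. Then $p$ is a direction of bounded variation at $z$.*

PROOF. Restricting to $\{T_1>t\}$ gives $E\varphi(t,\hat X_t,i)=O(t)$. Since $\varphi\ge0$ and $E|\hat X_t-x|^2=O(t)$, it follows that $E(p\cdot(\hat X_t-x))^+=O(t)$.

Consider the centered Lévy process

$$
M_t=\Sigma(z)W_t+\int_0^t\!\!\int\gamma(z,\zeta)\,\tilde Q(ds,d\zeta).
$$

The coefficients are Lipschitz, so $E|\hat X_t-x-M_t|^2=O(t^2)$. Hence $E|p\cdot M_t|=2E(p\cdot M_t)^+=O(t)$. The expected variation of $p\cdot M$ along the dyadic partitions of $[0,1]$ is therefore bounded. Thus $p\cdot M$ has bounded variation, which is the assertion by [20], Theorem 21.9. $\square$

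**4. First properties of the value function.** By (2.2) and Lemma 1, $u$ is locally Lipschitz, and it is nondecreasing in $\theta$. In Problem A, we set $u(0,\cdot)=0$. Define

$$
R(z)=\sup\{\theta:u(\theta,z)=0\}.
$$

The stopping region is then

$$
\mathcal D=\{(\theta,z):u(\theta,z)=0\}=\{(\theta,z):\theta\le R(z)\}.
$$

In Problem A, $R$ takes values in $[0,\infty]$. In Problem B, $R$ is bounded, and $-\rho R$ is the Gittins index of $h$.

We use three facts from the general theory ([17], Chapter I). The process

$$
e^{-\rho t}u(\theta-\chi t,Z_t)+\int_0^te^{-\rho s}h_\theta(Z_s)\,ds \tag{4.1}
$$

is a supermartingale. The time $\tau_*=\inf\{t\ge0:(\theta-\chi t,Z_t)\in\mathcal D\}$ is optimal. Finally, every optimal $\tau$ satisfies $(\theta-\chi\tau,Z_\tau)\in\mathcal D$ on $\{\tau<\infty\}$.

Since $(L-\rho)h$ is bounded, Dynkin's formula gives, for bounded stopping times $\tau_1\le\tau_2$,

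$$
\big|E\big(e^{-\rho\tau_2}h(Z_{\tau_2})\mid\mathcal F_{\tau_1}\big)-e^{-\rho\tau_1}h(Z_{\tau_1})\big|\le CE(\tau_2-\tau_1\mid\mathcal F_{\tau_1}). \tag{4.2}
$$

In Problem A, it follows that

$$
u(\theta,z)\ge s\,h^+(z)-Cs^2\qquad\text{for }0\le s\le\theta. \tag{4.3}
$$

In particular, $R=0$ on $\{h>0\}$.

If the process is always driven out of $\{h>0\}$ quickly, then a distant deadline has no effect and $R$ can jump to $+\infty$. The next assumption excludes this. It is in force from Section 5 on for Problem A. Problem B needs no such assumption.

ASSUMPTION A. (i) If $h(z)>0$, then $P_z\{h(Z_t)>0\text{ for all }t\le T\}>0$ for every $T$.

(ii) If $h(z)=0$, then $R(z)=0$.

At a point in the closure of $\{h>0\}$, condition (ii) is necessary for the continuity of $R$. It can be checked from the data.

PROPOSITION 3. *In Problem A, let $h(z)=0$. Then $R(z)=0$ in each of the following cases:*

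(a) *$\nabla h(z)$ is not a direction of bounded variation at $z$;*

(b) *the rate of jumps from $z$ into $\{h>0\}$ is positive.*

PROOF. Suppose that $R(z)>0$. By (4.1) and (4.2),

$$
E_zu(\theta-t,Z_t)\le Ct^2\qquad\text{for }t\le\theta\le\min(R(z),1).
$$

Taking $\theta=2t$ and using (4.3), we get $E_zh^+(Z_t)=O(t)$. By Lemma 2, this rules out (a).

In case (b), fix $\theta$ and choose $\varphi\in C_b^2$, with compact support in $\{h>0\}$, such that $0\le\varphi\le u(\theta/2,\cdot)$ and $L\varphi(z)>0$. Then $E_z\varphi(Z_t)\sim tL\varphi(z)$, which contradicts the bound above. $\square$

REMARK 4. Condition (i) holds whenever $Z$ has a positive probability of staying in any given neighborhood of its starting point until time $T$. This is so for nondegenerate diffusions and for symmetric Lévy processes. It is also so for any Lévy process whose Lévy measure has full support, since jumps can then offset the drift. For this last class, Assumption A holds for *every* reward with $\{h>0\}\neq\varnothing$. For a nondegenerate diffusion, it holds as soon as $0$ is a regular value of $h$.

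**5. The value of additional time.** This section concerns Problem A. For a stopping time $\tau\le\theta$, set

$$
q=E_z\big(e^{-\rho\theta}h^+(Z_\theta)\mathbb 1_{\{\tau=\theta\}}\big). \tag{5.1}
$$

This is the marginal gain from postponing the deadline. Let $m(\theta,z)$ be its value for $\tau=\tau_*$, and set $m(0,\cdot)=0$.

LEMMA 5. *The function $m$ is lower semicontinuous, and $m(\theta,z)>0$ whenever $\theta>0$ and $h(z)\ge0$.*

PROOF. If $\theta>0$ and $h(z)\ge0$, then $u(\theta,z)>0$ by (4.3) and Assumption A(ii). By (2.2), there is $t<\theta$ with $P_z\{\tau_*>t,\ h(Z_t)>0\}>0$. By the Markov property and Assumption A(i), the path then has a positive probability of staying in $\{h>0\}$ until time $\theta$. On that event, $\tau_*=\theta$. Thus $m(\theta,z)>0$.

Now let $(\theta_k,z_k)\to(\theta,z)$ with $\theta>0$, and let $Z^k$ start at $z_k$. Along a subsequence, $Z^k\to Z$ locally uniformly, a.s. By quasi-left continuity, the times $\inf\{t:u(\theta-t,Z_t)\le1/j\}$ increase to $\tau_*$ as $j\to\infty$. Therefore, on $\{\tau_*=\theta\}$,

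$$
\inf_{t\le\theta-\delta}u(\theta-t,Z_t)>0\qquad\text{for every }\delta>0.
$$

Suppose that, in addition, $h(Z_\theta)>0$. Since $Z$ is a.s. continuous at time $\theta$, $h(Z_t)$ is bounded away from zero on some interval $[\theta-\delta,\theta+\delta]$. For large $k$, we then have $u(\theta_k-t,Z_t^k)>0$ for $t\le\theta-\delta$, and $h(Z^k_t)>0$ on that interval. So the smallest optimal time for $(\theta_k,z_k)$ is $\theta_k$, and $h(Z^k_{\theta_k})\to h(Z_\theta)$. Fatou's lemma completes the proof. $\square$

PROPOSITION 6. *Let $K$ be a compact subset of $(0,\infty)\times E$. There is $c>0$ such that $q\ge cN$ for every $(\theta,z)\in K$ and every stopping time that is optimal for $(\theta,z)$.*

PROOF. Let $K\subset[\theta_0,T]\times E$ with $\theta_0>0$. On $\{\tau>t\}$, an optimal $\tau$ cannot precede the first visit to $\mathcal D$ from time $t$ on. The Markov property gives

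$$
q\ge E\big(e^{-\rho t}m(\theta-t,Z_t)\mathbb 1_{\{\tau>t\}}\big),\qquad 0\le t<\theta. \tag{5.2}
$$

Suppose that the claim is false. Then there are optimal times $\tau_k$ for points $(\theta_k,z_k)\in K$ such that $N_k>0$ and $q_k/N_k\to0$. Define probability measures on $[0,T]\times E$ by

$$
\pi_k(\varphi)=\frac1{N_k}E_{z_k}\int_0^{\tau_k}e^{-\rho t}\varphi(\theta_k-t,Z_t)\,dt.
$$

They have three properties:

$$
\pi_k(h)\ge0,\qquad \pi_k(m)\le Tq_k/N_k,\qquad \pi_k([0,\delta)\times E)\le\delta/\theta_0. \tag{5.3}
$$

The first holds because $u\ge0$, and the second follows from (5.2). The third holds because $e^{-\rho t}P\{\tau_k>t\}$ is nonincreasing in $t$.

The sequence $(\pi_k)$ is tight. Indeed, let $\psi:\mathbb R^n\to[0,1]$ be smooth, with $\psi(0)=0$ and $\psi=1$ outside the unit ball. Set $\psi_r=\psi((\cdot-x_k)/r)$. Then $\sup|L\psi_r|\le\epsilon(r)$, where $\epsilon(r)$ does not depend on $k$ and tends to $0$ as $r\to\infty$. By Dynkin's formula,

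$$
P\{\tau_k>t,\ |X_t-x_k|\ge r\}\le E\psi_r(X_{t\wedge\tau_k})\le\epsilon(r)E\tau_k\le C\epsilon(r)N_k.
$$

Integrating over $t\in[0,T]$ proves tightness.

Let $\pi$ be a limit point. By (5.3) and the lower semicontinuity of $m$, we have $\pi(h)\ge0$, $\pi(m)=0$ and $\pi(\{0\}\times E)=0$. By Lemma 5, the last two facts imply that $\pi$ is carried by $\{h<0\}$. This contradicts the first. $\square$

**6. Perturbing an optimal stopping time.** We return to both problems.

PROPOSITION 7. *Let $K$ be a compact subset of $\Theta\times E$. There are $r>0$ and $C$ with the following property. If $\tau$ is optimal for $(\theta,z)\in K$, where $z=(x,i)$, then there are $q\in\mathbb R$ and $p\in\mathbb R^n$ such that*

$$
N/C\le q\le CN,\qquad|p|\le CN, \tag{6.1}
$$

*and, for $|\varepsilon|\le r$ and $y\in\mathbb R^n$,*

$$
u(\theta+\varepsilon,x+y,i)\ge u(\theta,z)+q\varepsilon+p\cdot y-CN(\varepsilon^2+|y|^2). \tag{6.2}
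$$

PROOF. Let $Z'=(X^{x+y},\xi)$ and

$$
p=E\int_0^\tau e^{-\rho t}J_t^T\nabla h(Z_t)\,dt.
$$

We apply Lemma 1 with $\beta=\rho$ in Problem B. In Problem A, we use any $\beta>\rho_0$, since $N_\beta$, $N$ and $E\tau$ are then comparable. This gives $|p|\le CN$. Since

$$
|h(Z')-h(Z)-\nabla h(Z)\cdot Jy|\le C(|\Psi|+|\Delta|^2),
$$

it also gives

$$
E\int_0^\tau e^{-\rho t}h_\theta(Z'_t)\,dt\ge u(\theta,z)+p\cdot y-CN|y|^2. \tag{6.3}
$$

In Problem B, replacing $\theta$ by $\theta+\varepsilon$ adds $\rho N\varepsilon$ to the left-hand side. The proposition follows with $q=\rho N$.

In Problem A, let $q$ be given by (5.1), and let $2r$ be the smallest deadline in $K$. For $t\in[r,\theta]$, Markov's inequality gives the first of the bounds

$$
P\{\tau\ge t\}\le CN,\qquad E\big(|\Delta_t|\mathbb 1_{\{\tau\ge t\}}\big)\le CN|y|. \tag{6.4}
$$

The second follows from the first, from (3.2) applied to $\tau\wedge t$, and from the Cauchy–Schwarz inequality. In particular, $q\le CN$. The lower bound on $q$ is Proposition 6. To prove (6.2), we distinguish two cases.

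CASE 1. $\varepsilon\ge0$. Let $B=\{\tau=\theta,\ h(Z_\theta)>0\}$, and use the stopping time $\tau+\varepsilon\mathbb 1_B$ for $Z'$. By (4.2) and (6.4), the left-hand side of (6.3) increases by

$$
\begin{aligned}
E\Big(\mathbb 1_B\int_\theta^{\theta+\varepsilon}e^{-\rho t}h(Z_t')\,dt\Big)&\ge\varepsilon E\big(\mathbb 1_Be^{-\rho\theta}h(Z'_\theta)\big)-C\varepsilon^2P(B)\\
&\ge q\varepsilon-CN(\varepsilon|y|+\varepsilon^2).
\end{aligned}
$$

CASE 2. $\varepsilon<0$. Use the stopping time $\tau\wedge(\theta+\varepsilon)$. The left-hand side of (6.3) decreases by

$$
\int_{\theta+\varepsilon}^\theta E\big(e^{-\rho t}h(Z'_t)\mathbb 1_{\{\tau>t\}}\big)\,dt.
$$

By (6.4), and by (4.2) between $t\wedge\tau$ and $\tau$, the integrand is at most

$$
E\big(e^{-\rho\tau}h(Z_\tau)\mathbb 1_{\{\tau>t\}}\big)+CN(|y|+|\varepsilon|).
$$

On $\{\tau<\theta\}$, we have $R(Z_\tau)>0$, so $h(Z_\tau)\le0$. The last expectation is therefore at most $q$. The decrease is thus at most $q|\varepsilon|+CN(|\varepsilon||y|+\varepsilon^2)$, and (6.2) follows. $\square$

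At a point where $u$ is differentiable in $(\theta,x)$, (6.2) shows that its gradient is $(q,p)$. The size of this gradient is therefore comparable to the mean waiting time.

**7. The shape of the boundary.** Let $\mathcal O=\{z:R(z)\in\Theta\}$. In Problem B, $\mathcal O=E$.

THEOREM 8. *The function $R$ is continuous on $E$, with values in $[0,\infty]$ in Problem A. It is locally semiconcave on $\mathcal O$: each point of $\mathcal O$ has a neighborhood on which $R(x,i)-C|x|^2$ is concave for some $C$.*

PROOF. Suppose that (6.1) and (6.2) hold at $(\theta,z)\in K$ with $N>0$. Set $\alpha=-p/q$. There is a constant $C_1$, depending only on $K$, such that $|\alpha|\le C_1$ and

$$
u(\theta+\varepsilon,x+y,i)\ge q\big[\varepsilon-\alpha\cdot y-C_1(\varepsilon^2+|y|^2)\big].
$$

Take $\varepsilon=\alpha\cdot y+C_2|y|^2$, with $C_2>C_1((C_1+1)^2+1)$. The right-hand side is positive for $0<|y|\le r'$, where $r'>0$ depends only on $K$. Hence

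$$
R(x+y,i)\le\theta+\alpha\cdot y+C_2|y|^2,\qquad0<|y|\le r'. \tag{7.1}
$$

This applies whenever $\theta>R(z)$, since then $\tau_*>0$.

The function $R$ is upper semicontinuous because $\{u>0\}$ is open. If it were not lower semicontinuous at $z$, there would be $z_k\to z$ and $\theta\in\Theta$ with $R(z_k)<\theta<R(z)$. Applying (7.1) at $(\theta,z_k)$ would give $R(z)\le\theta+C|x_k-x|$ for large $k$, which is impossible.

Finally, let $z\in\mathcal O$. Let $\theta\downarrow R(z)$ in (7.1), along a sequence for which the vectors $\alpha$ converge. We obtain a vector $\alpha$ such that

$$
R(x+y,i)\le R(z)+\alpha\cdot y+C_2|y|^2,\qquad|y|\le r'. \tag{7.2}
$$

The constants are uniform on compact subsets of $\mathcal O$. So, near each point, $R-C_2|x|^2$ lies below a supporting affine function at every point, and is concave. $\square$

REMARK 9. The theory of semiconcave functions ([6], Chapters 2–4) now applies on $\mathcal O$. The function $R$ is locally Lipschitz and has a second-order Taylor expansion almost everywhere. Its points of nondifferentiability form a countably $(n-1)$-rectifiable set. Its superdifferential $D^+R(z)$ is the set of vectors $\alpha$ that satisfy (7.2), and its one-sided directional derivatives are

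$$
\partial_eR(z)=\min\{\alpha\cdot e:\alpha\in D^+R(z)\}.
$$

Call $z$ *noncritical* if $0\notin D^+R(z)$. Near such a point, $R$ is strictly increasing along an open cone of directions. For $\theta=R(z)$, the set $\{R=\theta\}$ is then locally a Lipschitz hypersurface, and $\{R>\theta\}$ is locally the interior of $\{R\ge\theta\}$.

REMARK 10 (Corners occur). Consider Problem A for a real Brownian motion, with $\rho=0$ and $h(x)=(x^2-1)/(x^2+1)$. The function $R$ is even, vanishes for $|x|\ge1$, and is finite because $E_xh(X_t)\to1$. Since $h\ge h(0)=-1$, Dynkin's formula gives $E_0\int_0^\tau h(X_t)\,dt\le(-1+C\theta)E\tau$, so $R(0)>0$.

Let $x_1\ge0$ be the largest maximizer of $R$. For $x$ slightly larger than $x_1$ and $R(x)<\theta<R(x_1)$, the path stopped at $\tau_*$ stays in $[x_1,\infty)$, where $h'\ge0$. Moreover, $p\ge cN$. Otherwise, the measures in the proof of Proposition 6 would have a limit carried by $\{x=0\}$, where $h<0$. Thus $R$ has a supergradient $\alpha\le-c$ at all these points $x$. Its right derivative at the maximizer $x_1$ is negative, so $R$ is not differentiable there.

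**8. The principle of smooth fit.** Fix $z=(x,i)\in\mathcal O$ and $\theta=R(z)$. We say that *smooth fit holds* at $(\theta,z)$ if $V(\theta,\cdot,i)$ is differentiable at $x$. Since $u$ attains its minimum there, the gradient is then $\nabla g(z)$.

By Theorem 8, the interior of $\mathcal D$ in $\Theta\times E$ is $\{(\theta',z'):\theta'<R(z')\}$. We call $(\theta,z)$ *regular* if

$$
\tau^*=\inf\{t\ge0:\theta-\chi t<R(Z_t)\}
$$

vanishes $P_z$-a.s.

The time $\tau^*$ is optimal. Indeed, the smallest optimal time for $(\theta+\varepsilon,z)$ is $\inf\{t:\theta+\varepsilon-\chi t\le R(Z_t)\}$. It decreases to $\tau^*$ as $\varepsilon\downarrow0$, and we may pass to the limit in (2.2).

THEOREM 11. (a) *At every boundary point $(\theta,z)$, the following are equivalent:*

(i) *$V$ is differentiable in $(\theta,x)$;*

(ii) *$\tau=0$ is the only optimal stopping time;*

(iii) *the point is regular.*

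(b) *If $z$ is noncritical, these conditions are also equivalent to smooth fit.*

(c) *For almost every $\theta\in\Theta$, the critical points in $\{R=\theta\}$ have zero $(n-1)$-dimensional Hausdorff measure. If $n=1$, there are none.*

PROOF. (a) Suppose that (ii) fails. Then some optimal time has $N>0$, hence $q>0$. By (6.2), $u(\theta+\varepsilon,z)\ge q\varepsilon-C\varepsilon^2$. As $u$ attains its minimum at $(\theta,z)$, it is not differentiable there. So (i) implies (ii). Since $\tau^*$ is optimal, (ii) implies (iii).

Assume (iii), and let $(\theta_k,z_k)\to(\theta,z)$. Let $\tau_k$ be the smallest optimal time for $(\theta_k,z_k)$, with mean waiting time $N_k$. Along a subsequence, the paths converge locally uniformly, a.s. There are a.s. arbitrarily small $t$ with $\theta-\chi t<R(Z_t)$. Since $R$ is continuous, the same inequality holds for the $k$th path when $k$ is large. Hence $\tau_k\to0$ and $N_k\to0$.

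Apply Proposition 7 at $(\theta_k,z_k)$, with $\varepsilon=\theta-\theta_k$ and $y=x-x_k$. Because $u(\theta,z)=0$, it gives

$$
0\le u(\theta_k,z_k)\le CN_k\big(|\theta_k-\theta|+|x_k-x|\big).
$$

This proves (i).

(b) Clearly, (i) implies smooth fit. If (ii) fails, then (7.1) shows that $-p/q\in D^+R(z)$, so $p\neq0$. By (6.2), $u(\theta,x+y,i)\ge p\cdot y-C|y|^2$, and smooth fit fails.

(c) At a critical point, either $R$ is not differentiable or $\nabla R=0$. The integral of $|\nabla R|$ over the critical set is therefore zero, and the coarea formula gives the result. $\square$

REMARK 12. Critical points must be excluded in (b). Consider Problem B with $X_t=x+t$ and $\theta=0$. Choose $h$ with $h(0)=0$, $h<0$ on $(-\infty,1)\setminus\{0\}$, $h>0$ on $(1,\infty)$ and $\int_0^\infty e^{-\rho t}h(t)\,dt=0$. Then

$$
u(0,x)=\Big(-e^{\rho x}\int_0^xe^{-\rho t}h(t)\,dt\Big)^+.
$$

The process started at $0$ leaves the stopping set $(-\infty,0]$ at once. Nevertheless, smooth fit holds at $0$.

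Because the boundary is semiconcave, regularity can now be read from the coefficients and the slope of $R$.

THEOREM 13. *Let $z=(x,i)\in\mathcal O$ and $\theta=R(z)$.*

(a) *Smooth fit holds at $(\theta,z)$ unless $D^+R(z)$ contains a nonzero direction of bounded variation at $z$.*

(b) *Suppose that, in regime $i$, $\Sigma\equiv0$ and $|\gamma|+|\nabla\gamma|\le\kappa_1(\zeta)$ with $\kappa_1\in L^1(\nu)$. Set*

$$
b_0=b(z)-\int\gamma(z,\zeta)\,\nu(d\zeta),\qquad v=\chi+\partial_{b_0}R(z).
$$

*Smooth fit holds if $v>0$, and fails if $v<0$.*

(c) *Suppose that, in regime $i$, the coefficients do not depend on $x$, $\Sigma=0$, and $\int|\gamma|^{2-\delta}d\nu<\infty$ for some $\delta>0$. Suppose that $R$ has a second-order Taylor expansion at $z$, as it does almost everywhere. Consider the real Lévy process*

$$
\Lambda_t=\chi t+\nabla R(z)\cdot(\hat X_t-x).
$$

*Smooth fit holds if $\Lambda$ has unbounded variation, or bounded variation and positive drift. It fails if $\Lambda$ has bounded variation and negative drift.*

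PROOF. (a) If smooth fit fails, there are $x_k\to x$, with $x_k\ne x$, and $\eta>0$ such that $u(\theta,x_k,i)\ge\eta|x_k-x|$. Let $(N_k,q_k,p_k)$ be given by Proposition 7 at $(\theta,x_k,i)$. Taking $\varepsilon=0$ and $y=x-x_k$ in (6.2) shows that $\liminf|p_k|\ge\eta$.

A limit point $(N,q,p)$ satisfies (6.1) and (6.2) at $(\theta,z)$, with $p\neq0$ and hence $N>0$. By (7.1), $-p/q\in D^+R(z)$. By (4.1), $E_zu(\theta-\chi t,Z_t)=O(t)$. In view of (6.2), Lemma 2 applies to $\varphi(t,\cdot)=u(\theta-\chi t,\cdot)$ and shows that $p$ is a direction of bounded variation at $z$.

(b) The driftless subordinator $G_t=\int_0^t\!\int\kappa_1\,dQ$ satisfies $G_t=o(t)$ a.s. ([20], Theorem 43.20). For $s\ge0$, let $x_s=x+sb_0$ and $z_s=(x_s,i)$. For $t<T_1\wedge1$, the solution started at $z_s$ satisfies

$$
|X_t-x_s-tb_0|\le G_t+Ct(s+t+G_t). \tag{8.1}
$$

Taking $s=0$ gives $R(Z_t)-\theta+\chi t=vt+o(t)$. If $v>0$, the point is regular, and Theorem 11 applies.

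Suppose that $v<0$, and choose $\alpha_s\in D^+R(z_s)$. Applying (7.2) at $z_s$ with $y=-sb_0$, we find that $\limsup_{s\downarrow0}\alpha_s\cdot b_0\le v-\chi$. Choose $\eta>0$ small, and then $t_0>0$ so small that the event

$$
\{T_1>t_0\}\cap\{G_t\le\eta t\text{ for all }t\le t_0\}
$$

has probability at least $1/2$. On this event, (7.2) and (8.1) give, for small $s$ and $t\le t_0$,

$$
R(Z_t)-R(z_s)+\chi t\le t\big(\chi+\alpha_s\cdot b_0+C(\eta+s+t_0)\big)\le0.
$$

The optimal time $\tau^*$ for $(R(z_s),z_s)$ is therefore at least $t_0$ on this event, so its mean waiting time is at least $c>0$, uniformly in small $s$. Apply Proposition 7 at this point, with $y=0$ and

$$
\varepsilon=\theta-R(z_s)=(\chi-v)s+o(s).
$$

We get $u(\theta,x+sb_0,i)\ge cs$ for small $s>0$, so smooth fit fails.

(c) By [4], $|\hat X_t-x|^2=o(t)$ a.s. Hence $R(Z_t)-\theta+\chi t=\Lambda_t+o(t)$. If $\Lambda$ has unbounded variation, then $\limsup_{t\downarrow0}\Lambda_t/t=+\infty$. Otherwise, $\Lambda_t/t$ converges to the drift of $\Lambda$ ([20], Theorems 47.1 and 43.20). The point is thus regular in the first two cases and irregular in the third. In the third case, $\nabla R(z)\neq0$. We conclude by Theorem 11. $\square$

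In Problem A, part (b) gives $v=1$ whenever $b_0=0$. So, under Assumption A, smooth fit holds at every boundary point even for a compound Poisson process. The explicit tests do not decide every case: for example, they omit $v=0$, and directions of bounded variation when $\Sigma\ne0$. Theorem 11 still applies there.

**9. Selling a stock before a deadline.** We now take the model of [7]. The price satisfies $dY_t=(\mu+\sigma\xi_t)Y_t\,dt$, where $\xi$ switches between $\pm1$ at rate $\lambda$. A sale at time $t$ yields $e^{-\rho t}(Y_t-a)$, where $a>0$. We assume that

$$
0<\mu<\sigma,\qquad\mu-\lambda+\sqrt{\sigma^2+\lambda^2}<\rho\le\mu+\sigma. \tag{9.1}
$$

Without a deadline, the stock is sold only during a down trend, above a finite threshold, and smooth fit fails at this threshold ([7], Theorem 10 and Remark 8).

Suppose now that the stock must be sold by time $\theta$. In terms of the price $y$,

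$$
h(y,\pm1)=\rho a+(\mu\pm\sigma-\rho)y.
$$

The process $\ln Y$ has the form (2.1) and moves at bounded speed. For local questions, we may therefore replace $y$ in $h$ by a smooth bounded increasing function that equals $y$ up to a large level. Assumption A(i) holds, because $h(\cdot,+1)>0$ and a down trend preserves the inequality $h(\cdot,-1)>0$. Assumption A(ii) follows from Proposition 3(b).

Since $h(\cdot,+1)>0$, one never sells during an up trend before the deadline. The gain of $\tau$ over immediate sale is

$$
yE(e^{-\rho\tau}Y_\tau/y-1)+aE(1-e^{-\rho\tau}),
$$

which is affine in $y$ with a nonnegative constant term. So, as in [7], the stopping set in a down trend is a half-line $[y^*(\theta),\infty)$. The threshold $y^*$ is positive, nondecreasing, and bounded by the threshold of the perpetual problem. By continuity of $R$, we have $R(y^*(\theta),-1)=\theta$.

Let $\omega=\lambda+\rho-\mu-\sigma$, which is positive by (9.1), and let $e_s(\theta)=(1-e^{-s\theta})/s$. Define

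$$
d(\theta)=\rho+\sigma-\mu-\lambda(\mu+\sigma-\rho)e_\omega(\theta),\qquad\bar y(\theta)=\rho a\,\frac{1+\lambda e_{\lambda+\rho}(\theta)}{d(\theta)}.
$$

We have $\omega\,d(\infty)=(\rho-\mu+\lambda)^2-\sigma^2-\lambda^2>0$. With $A=\lambda(\mu+\sigma-\rho)/\omega\ge0$, the logarithmic derivative of $\bar y$ is

$$
\ell(\theta)=\frac{\lambda e^{-(\lambda+\rho)\theta}}{1+\lambda e_{\lambda+\rho}(\theta)}+\frac{\omega Ae^{-\omega\theta}}{d(\infty)+Ae^{-\omega\theta}}.
$$

It decreases strictly from $2\sigma\lambda/(\rho+\sigma-\mu)$ to $0$. Let $\theta^*$ solve $\ell(\theta^*)=\sigma-\mu$ if $\ell(0)>\sigma-\mu$, and let $\theta^*=0$ otherwise.

THEOREM 14. *Assume (9.1).*

(a) *For $0<\theta\le\theta^*$, we have $y^*(\theta)=\bar y(\theta)$, and smooth fit holds at $y^*(\theta)$.*

(b) *For $\theta>\theta^*$, smooth fit fails at $y^*(\theta)$.*

*In particular, smooth fit holds for some maturity if and only if $2\sigma\lambda>(\sigma-\mu)(\rho+\sigma-\mu)$.*

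PROOF. In an up trend, the gain from waiting until the first switch or the deadline is

$$
w(\theta,y)=\rho a\,e_{\lambda+\rho}(\theta)+(\mu+\sigma-\rho)\,y\,e_\omega(\theta).
$$

This rule is optimal when $y\ge y^*(\theta)$. Set

$$
\Gamma(\theta,y)=-h(y,-1)-\lambda w(\theta,y)=d(\theta)\big(y-\bar y(\theta)\big),
$$

and let $y_t=ye^{-(\sigma-\mu)t}$. Conditioning on the first switch gives

$$
u(\theta,y,-1)=\max_{0\le s\le\theta}\int_0^se^{-(\lambda+\rho)t}\big[h(y_t,-1)+\lambda u(\theta-t,y_t,+1)\big]\,dt. \tag{9.2}
$$

At $y=y^*(\theta)$ and $t=0$, the bracket equals $-\Gamma(\theta,y^*(\theta))$ and must be nonpositive. Hence $y^*\ge\bar y$.

(a) The logarithm of the price never falls faster than $\sigma-\mu$, and $\ell>\sigma-\mu$ on $(0,\theta^*)$. So $(\theta-t,Y_t)$ cannot leave the set $\{\theta\le\theta^*,\ y\ge\bar y(\theta)\}$. On this set, define $\bar u(\cdot,+1)=w$ and $\bar u(\cdot,-1)=0$. Then $\bar u\ge0$, and $(L-\rho-\partial_\theta)\bar u+h$ equals $0$ in an up trend and $-\Gamma\le0$ in a down trend. Dynkin's formula gives $u\le\bar u$, so $y^*=\bar y$ on $(0,\theta^*]$.

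Starting from $y=\bar y(\theta)$, we have $y_t>\bar y(\theta-t)$ for small $t>0$. The point is thus regular, and Theorem 11 applies.

(b) We distinguish two cases.

CASE 1. $y^*(\theta)=\bar y(\theta)$. Since $y^*\ge\bar y$ and $\bar y$ is strictly increasing, $R(\bar y(s),-1)\le s$ for $s\le\theta$, with equality at $s=\theta$. In the notation of Theorem 13(b),

$$
v\le1-\frac{\sigma-\mu}{\ell(\theta)}<0,
$$

so smooth fit fails.

CASE 2. $y^*(\theta)>\bar y(\theta)$. By continuity, the bracket in (9.2) is at most $-c<0$ for $t\le t_0$ and $y$ near $y^*(\theta)$, where $t_0>0$ is fixed. For $y$ slightly below $y^*(\theta)$, the maximum in (9.2) is positive, so it is attained at some $s>t_0$. Splitting the integral at $t\le t_0$ gives $u(\theta-t,y_t,-1)\ge ct$. Let $y\uparrow y^*(\theta)$. Since $u$ is nondecreasing in $\theta$,

$$
u\big(\theta,y^*(\theta)e^{-(\sigma-\mu)t},-1\big)\ge ct,\qquad t\le t_0.
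$$

Smooth fit fails in this case too. $\square$

## REFERENCES

[1] Alili, L. and Kyprianou, A. E. (2005). Some remarks on first passage of Lévy processes, the American put and pasting principles. *Ann. Appl. Probab.* **15** 2062–2080.

[2] Athanasopoulos, I., Caffarelli, L. and Milakis, E. (2019). Parabolic obstacle problems. Quasi-convexity and regularity. *Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)* **19** 781–825.

[3] Bayraktar, E., Dayanik, S. and Karatzas, I. (2006). Adaptive Poisson disorder problem. *Ann. Appl. Probab.* **16** 1190–1261.

[4] Blumenthal, R. M. and Getoor, R. K. (1961). Sample functions of stochastic processes with stationary independent increments. *J. Math. Mech.* **10** 493–516.

[5] Caffarelli, L. A. (1978). Some aspects of the one-phase Stefan problem. *Indiana Univ. Math. J.* **27** 73–77.

[6] Cannarsa, P. and Sinestrari, C. (2004). *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control.* Birkhäuser, Boston.

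[7] Dalang, R. C. and Hongler, M.-O. (2004). The right time to sell a stock whose price is driven by Markovian noise. *Ann. Appl. Probab.* **14** 2176–2201.

[8] De Angelis, T. and Lamberton, D. (2024). A probabilistic approach to continuous differentiability of optimal stopping boundaries. arXiv:2405.16636.

[9] De Angelis, T. and Peskir, G. (2020). Global $C^1$ regularity of the value function in optimal stopping problems. *Ann. Appl. Probab.* **30** 1007–1031.

[10] De Angelis, T. and Stabile, G. (2019). On Lipschitz continuous optimal stopping boundaries. *SIAM J. Control Optim.* **57** 402–436.

[11] Figalli, A., Ros-Oton, X. and Serra, J. (2023). Regularity theory for nonlocal obstacle problems with critical and subcritical scaling. arXiv:2306.16008.

[12] Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. *J. Roy. Statist. Soc. Ser. B* **41** 148–177.

[13] Jeon, J., Kim, T. and Oh, J. (2026). Kolmogorov obstacle problems: Euclidean free boundary regularity under a cone condition. arXiv:2611.09428.

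[14] Lamberton, D. and Mikou, M. (2012). The smooth-fit property in an exponential Lévy model. *J. Appl. Probab.* **49** 137–149.

[15] Peskir, G. (2007). Principle of smooth fit and diffusions with angles. *Stochastics* **79** 293–302.

[16] Peskir, G. and Shiryaev, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* 295–312. Springer, Berlin.

[17] Peskir, G. and Shiryaev, A. N. (2006). *Optimal Stopping and Free-Boundary Problems.* Birkhäuser, Basel.

[18] Ros-Oton, X. and Torres-Latorre, C. (2024). Optimal regularity for supercritical parabolic obstacle problems. *Comm. Pure Appl. Math.* **77** 1724–1765.

[19] Ros-Oton, X. and Weidner, M. (2023). Obstacle problems for nonlocal operators with singular kernels. arXiv:2308.01695.

[20] Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions.* Cambridge Univ. Press.
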